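\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lag}{\mathcal{L}}

\begin{document}

\title[The Yamabe action and the area functional $E_2$]{The Yamabe action and the invariant area functional $E_2$ in 3-dimensional CR geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR invariant surface area functional, singular CR Yamabe problem, volume renormalization, Yamabe action}

\begin{abstract}
Cheng, Yang and Zhang proved that the log coefficient of the volume expansion in the 3-dimensional singular CR Yamabe problem is twice the invariant surface energy $E_2$, and that the first variation of $E_2$ is the obstruction to smoothness. We give a short proof, for arbitrary torsion and curvature. The volume is replaced by the Yamabe action, whose log coefficient can be read off from the first two terms of the solution. The geometry enters through a single lemma on moving surfaces, which also yields the explicit Euler-Lagrange equation.
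\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of the results}}

For the singular Yamabe problem on a Riemannian manifold with boundary, Graham \cite{Gr} showed that the log term of the volume expansion is a conformally invariant energy of the boundary, whose variation is the obstruction to smoothness found in \cite{ACF}. Gover and Waldron \cite{GW} gave a second proof. Cheng, Yang and Zhang \cite{CYZ} carried the result over to 3-dimensional CR geometry and identified the energy with a functional $E_2$ introduced by Cheng \cite{Ch}. Our purpose is to prove their theorem with much less computation.

We first fix the notation, which follows \cite{CHMY} and \cite{CYZ}. Let $(M,J,\theta)$ be a pseudohermitian 3-manifold with contact bundle $\xi$, Reeb field $T$, Tanaka-Webster connection $\nabla$, torsion $A_{11}=a_1+ia_2$ and Webster curvature $W$. A surface $\Sigma$ is nonsingular if it is nowhere tangent to $\xi$. It then carries a unit field $e_1\in T\Sigma\cap\xi$, whose sign is fixed by requiring that $e_2:=Je_1$ point to a chosen side (into $M$ if $\Sigma=\partial M$). The functions $\alpha$ and $H$ are determined by
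\[
V:=T+\alpha e_2\in T\Sigma,\qquad \nabla_{e_1}e_1=He_2 .
\]
With $(e^1,e^2,\theta)$ dual to $(e_1,e_2,T)$, area and volume are measured by $dA:=\theta\wedge e^1$ and $d\mu:=\theta\wedge e^1\wedge e^2$. As in the introduction of \cite{CYZ}, the energy is $E_2(\Sigma):=\int_\Sigma dA_2$, where
\begin{equation}\label{dA2}
\begin{split}
dA_2:=\Big\{&V(\alpha)+\tfrac23\big[e_1(\alpha)+\tfrac12\alpha^2-a_2+\tfrac14W\big]H+\tfrac2{27}H^3\\
&+\im\big[\tfrac16W^{,1}+\tfrac{2i}3(A^{11})_{,1}\big]-\alpha a_1\Big\}\,dA .
\end{split}
\end{equation}

Let $\Sigma=\partial M$ be nonsingular. The singular CR Yamabe problem asks for $u$, zero on $\Sigma$ and positive inside, such that $\tilde\theta=u^{-2}\theta$ has Webster curvature $\tilde W=-4$. Take a smooth defining function $\rho$ with $e_2(\rho)=1$ on $\Sigma$. We call $u$ a \emph{formal solution} if
\begin{equation}\label{formal}
u=\sigma+l\rho^5\log\rho+O(\rho^6\log\rho),\qquad \tilde W=-4+O(\rho^5\log\rho),
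\end{equation}
with $\sigma$ a smooth defining function and $l\in C^\infty(\Sigma)$. As usual, the remainder in $u$ keeps its order under $\rho\partial_\rho$ and tangential derivatives. Neither this notion nor $l$ depends on the choice of $\rho$. The choice in \cite{CYZ} is arclength along the $\nabla$-geodesics that leave $\Sigma$ in the direction $e_2$; we call it the \emph{geodesic defining function}.

\begin{theorem}[\cite{CYZ}]\label{main1}
Let $M$ be compact with nonsingular boundary $\Sigma$. Formal solutions exist. For each of them and every smooth defining function $\rho$,
\begin{equation}\label{vol}
\Vol(\{\rho>\epsilon\}):=\int_{\{\rho>\epsilon\}}u^{-4}d\mu
=c_0\epsilon^{-3}+c_1\epsilon^{-2}+c_2\epsilon^{-1}+L\log\tfrac1\epsilon+V_0+o(1),
\end{equation}
where $L$ is a CR invariant and
\begin{equation}\label{LE}
L(\Sigma)=2E_2(\Sigma).
\end{equation}
For the geodesic defining function,
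\begin{equation}\label{ck}
c_0=\frac13\int_\Sigma dA,\qquad c_1=-\frac16\int_\Sigma H\,dA,\qquad c_2=\frac13\int_\Sigma\big(\tfrac16H^2-a_2\big)dA .
\end{equation}
\end{theorem}

The second result is local. Let $v^{(3)}$ be the coefficient of $\rho^{-1}dA\,d\rho$ in $u^{-4}d\mu$, in the coordinates given by the geodesics above. Then $L=\int_\Sigma v^{(3)}dA$, and this formula defines $L$ on compact pieces of any nonsingular surface with a chosen side. To vary a boundary, we extend $M$ slightly across it.

\begin{theorem}[\cite{CYZ}]\label{main2}
Let $\Sigma_t$ be a variation of a surface $\Sigma$, compactly supported in its nonsingular part, with initial velocity $X=fe_2+gT$. Put $h:=f-\alpha g$. Then
\begin{equation}\label{var}
\frac{d}{dt}\Big|_{t=0}L(\Sigma_t)=2\,\frac{d}{dt}\Big|_{t=0}E_2(\Sigma_t)=10\int_\Sigma h\,l\,dA .
\end{equation}
Thus $l=\frac15\mathcal E_2$, where $\mathcal E_2$ is defined by $\frac{d}{dt}|_{t=0}E_2=\int_\Sigma\mathcal E_2h\,dA$. If the torsion vanishes and $W$ is constant, then
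\begin{equation}\label{EL}
\begin{split}
\tfrac94\mathcal E_2={}&He_1e_1(H)+3e_1V(H)+e_1(H)^2+\tfrac13H^4+3\big(e_1(\alpha)+2\alpha^2\big)^2\\
&-\alpha He_1(H)+2H^2e_1(\alpha)+5\alpha^2H^2\\
&+\tfrac32W\big(e_1(\alpha)+\tfrac23H^2+5\alpha^2+\tfrac12W\big).
\end{split}
\end{equation}
\end{theorem}

In particular, a solution can be a smooth defining function only if $\mathcal E_2=0$.

The proof in \cite{CYZ} computes the coefficients of $u$ through $\rho^4$, expands the volume form by solving Jacobi equations, and then tracks the logarithms in several boundary integrals. It is the only proof we know of. The later paper \cite{Ho}, which extends the Euler-Lagrange equation to some manifolds with torsion, quotes the result.

Our proof rests on the following observation. The coefficient $L$ is minus the log coefficient of the action
\[
\int\big(|\nabla_b\phi|^2+\tfrac12W\phi^2+\phi^4\big)\,d\mu,\qquad \phi\approx u^{-1}.
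\]
The action is stationary at a solution, so an error in $\phi$ affects it only quadratically. We may therefore replace $\phi$ by $r^{-1}+\frac16H$, where $r$ is the Carnot-Carath\'eodory distance to $\Sigma$. This gives (\ref{LE}) without computing any higher coefficient of $u$. Differentiating the same action gives (\ref{var}) without any logarithmic expansion.

Several ideas are borrowed. Graham \cite{Gr}, following \cite{GH}, already explains the variation formula by the criticality of total scalar curvature, and Lemma \ref{res}(i) is his argument. That a stationary quantity can be computed from an approximation of half the order is classical; in perturbation theory it is Wigner's $2n+1$ rule. Volume expansions in the distance $r$ are studied in \cite{Ri} and \cite{BB}. Versions of the formulas in Lemma \ref{move} occur in \cite{CHMY}, \cite{CHMY2} and \cite{CYZ}, and we derive them by the standard moving frame method.

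In Section 2 we treat moving surfaces and prove (\ref{EL}). In Section 3 we construct formal solutions. Section 4 contains the rest of the proofs. From the geometric literature we use only the standard formulas stated in the Appendix.

\section{Euler-Lagrange equation for $E_2$}

\subsection{Structure equations of a moving surface}

On a nonsingular surface we write
\[
\D f:=e_1(f)+2\alpha f .
\]
Let $F_t:\Sigma\to M$, $t\in I$, be a family of nonsingular embeddings. Since $e_2$ is transverse to $F_t(\Sigma)$, after a reparametrization we have $\partial_tF_t=he_2$. For an initial velocity $fe_2+gT=(f-\alpha g)e_2+gV$, this is the function $h$ of Theorem \ref{main2}.

Pull $\theta$, $e^1$, $e^2$ and the connection form $\omega$ back to $\Sigma\times I$. There $(e^1,\theta,dt)$ is the coframe dual to $(e_1,V,\partial_t)$, and
\begin{equation}\label{pull}
e^2=\alpha\theta+h\,dt,\qquad \omega=He^1+K\theta+N\,dt
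\end{equation}
for some functions $K$ and $N$. A prime denotes $\partial_t$.

\begin{lemma}\label{move}
On each surface of the family,
\begin{equation}\label{parts}
d(f\theta)=-\D f\,dA,\qquad d(fe^1)=[V(f)+(a_1-\alpha H)f]\,dA .
\end{equation}
Moreover,
\begin{gather}
K=\D\alpha-a_2,\qquad N=\D h,\qquad \alpha'=V(h)+a_1h,\label{m1}\\
(dA)'=-hH\,dA,\qquad H'=e_1(N)+(H^2+2K+2W)h.\label{m2}
\end{gather}
If the torsion vanishes, then also
\begin{equation}\label{m3}
\D K=V(H)-\alpha H^2-2W\alpha,\qquad K'=V(N)-\alpha HN+hHK .
\end{equation}
\end{lemma}

\begin{proof}
Write $(p,q,s)$ for the 2-form $p\,e^1\wedge\theta+q\,e^1\wedge dt+s\,\theta\wedge dt$. Substituting (\ref{pull}) into the structure equations (\ref{str}) gives
\begin{align*}
d\theta&=(2\alpha,\ 2h,\ 0),&
de^1&=(\alpha H-a_1,\ hH,\ hK-\alpha N-a_2h),\\
de^2&=(K+a_2,\ N,\ -a_1h),&
d\omega&=(-2W\alpha+*,\ -2Wh,\ *),
\end{align*}
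where the terms $*$ vanish if the torsion does. The first line yields (\ref{parts}). It also yields $d(\theta\wedge e^1)=-hH\,\theta\wedge e^1\wedge dt$, which is the formula for $(dA)'$. Now differentiate (\ref{pull}), using the first line:
\begin{align*}
de^2=\big(&\D\alpha,\ \ \D h,\ \ V(h)-\alpha'\big),\\
d\omega=\big(&\D K-V(H)+H(\alpha H-a_1),\ \ e_1(N)+(H^2+2K)h-H',\\
&V(N)-K'+H(hK-\alpha N-a_2h)\big).
\end{align*}
Comparison with the second line gives the remaining formulas.
\end{proof}

By (\ref{parts}), if $f_1f_2$ has compact support then
\begin{equation}\label{ibp}
\int f_1\,\D f_2\,dA=-\int f_2\,e_1(f_1)\,dA .
\end{equation}
Next insert (\ref{real}) into (\ref{dA2}), and remove $V(\alpha)$ and $e_1(a_1)$ by means of (\ref{parts}). For any extension of the frame off $\Sigma$, the result is
\begin{equation}\label{red}
\begin{split}
dA_2=\Big\{&\tfrac23H\,\D\alpha+\tfrac16WH+\tfrac2{27}H^3+\tfrac1{12}e_2(W)-\tfrac13e_2(a_2)\\
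&+\tfrac23a_1\big(\omega(e_2)-4\alpha\big)\Big\}\,dA+d\big(\alpha e^1-\tfrac13a_1\theta\big).
\end{split}
\end{equation}

\subsection{First variation of $E_2$}

\begin{proposition}\label{ELprop}
If the torsion vanishes and $W$ is constant, then $\mathcal E_2$ is given by (\ref{EL}).
\end{proposition}

\begin{proof}
Here $K=\D\alpha$, and $\frac32dA_2=(HK+\frac14WH+\frac19H^3)\,dA+\frac32d(\alpha e^1)$ by (\ref{red}). Put $P:=K+\frac14W+\frac13H^2$ and
\begin{align*}
G&:=P(H^2+2K+2W)-\tfrac14WH^2-\tfrac19H^4\\
&\phantom{:}=2K^2+\tfrac53KH^2+\tfrac29H^4+\tfrac52WK+\tfrac23WH^2+\tfrac12W^2 .
\end{align*}
For a compactly supported variation, Lemma \ref{move} and (\ref{ibp}) give
\begin{align*}
\tfrac32E_2'&=\int\big[H\big(V(N)-\alpha HN\big)+Pe_1(N)+hG\big]\,dA\\
&=\int\big[-N\big(V(H)+\D P\big)+hG\big]\,dA
=\int h\big[e_1\big(V(H)+\D P\big)+G\big]\,dA .
\end{align*}
By (\ref{m3}), $\D P=V(H)+\frac23He_1(H)-\frac13\alpha H^2-\frac32W\alpha$. Hence
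\[
\tfrac94\mathcal E_2=e_1\big(3V(H)+He_1(H)-\tfrac12\alpha H^2-\tfrac94W\alpha\big)+\tfrac32G ,
\]
and substituting $K=e_1(\alpha)+2\alpha^2$ gives (\ref{EL}).
\end{proof}

\section{Singular CR Yamabe problem: formal solutions}

From now on the torsion and curvature are arbitrary, and $\Sigma$ is closed and nonsingular unless stated otherwise. We work in a collar on the chosen side of $\Sigma$.

\subsection{The distance to the boundary}

Let $r\geq0$ solve $|\nabla_br|=1$ with $r|_\Sigma=0$. The characteristics of this first order equation leave $\Sigma$ in the transverse direction $e_2$. So $r$ exists near $\Sigma$, is smooth, and depends smoothly on any parameters. Its level sets $\Sigma^r$ are nonsingular, with $e_2=\nabla_br$.

The flow of $e_2$ identifies a collar with $\Sigma\times[0,\delta)$, and we extend functions on $\Sigma$ to be independent of $r$. Lemma \ref{move} applies with $t=r$ and $h=1$, so that a prime now means $\partial_r=e_2$. It gives
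\begin{equation}\label{par}
\omega(e_2)=2\alpha,\qquad \alpha'=a_1,\qquad H'=H^2+4\D\alpha-Q,
\end{equation}
where $Q:=4\alpha^2+2a_2-2W$. Write the area form of $\Sigma^r$ as $j$ times that of $\Sigma$. Then $d\mu=j\,dA|_\Sigma\,dr$, and
\begin{gather}
j|_{r=0}=1,\qquad j'=-Hj,\qquad j''=(Q-4\D\alpha)j,\label{jac}\\
\Delta_bf=f''-Hf'+\D e_1(f).\label{lap}
\end{gather}
The last term of (\ref{lap}) differentiates only along the level sets.

\subsection{The expansion of a formal solution}

Set
\[
\Y(\phi):=\Delta_b\phi-\tfrac12W\phi-2\phi^3 .
\]
By (\ref{conf}) we have $\tilde W+4=-2u^3\Y(u^{-1})$. The curvature condition in (\ref{formal}) therefore reads $\Y(u^{-1})=O(r^2\log r)$.

\begin{lemma}\label{exp}
There are unique $\phi_0,\phi_1,\phi_2\in C^\infty(\Sigma)$ such that
\[
\phi:=r^{-1}+\phi_0+\phi_1r+\phi_2r^2
\]
satisfies $\Y(\phi)=O(r)$. They are locally determined, and $\phi_0=\frac16H|_\Sigma$. Formal solutions exist, and each of them satisfies
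\begin{equation}\label{obs}
u^{-1}=\phi+O(r^3\log r),\qquad \Y(\phi)=5\,l\,r+O(r^2).
\end{equation}
\end{lemma}

\begin{proof}
For $\chi=r^{-1}+O(1)$, $f\in C^\infty(\Sigma)$ and $m\geq0$, (\ref{lap}) gives
\begin{align}
\Y(\chi+fr^m)&=\Y(\chi)+(m-3)(m+2)fr^{m-2}+O(r^{m-1}),\label{ind}\\
\Y(\chi+fr^3\log r)&=\Y(\chi)+5fr+O(r^2\log r).\label{indlog}
\end{align}
Since $\Y(r^{-1})=Hr^{-2}-\frac12Wr^{-1}$, the cases $m=0,1,2$ determine $\phi_0=\frac16H|_\Sigma$, $\phi_1$ and $\phi_2$ in turn. Write $\Y(\phi)=5\lambda r+O(r^2)$. By (\ref{indlog}), $(\phi-\lambda r^3\log r)^{-1}$ is a formal solution.

Conversely, let $u$ be as in (\ref{formal}), with $\sigma=cr+O(r^2)$. The leading term $2(c^{-1}-c^{-3})r^{-3}$ of $\Y(u^{-1})$ forces $c=1$. So $u^{-1}=\sigma^{-1}-lr^3\log r+O(r^4\log r)$, and (\ref{indlog}) gives $\Y(\sigma^{-1})=5lr+O(r^2)$. By (\ref{ind}) with $m\leq2$ we get $\sigma^{-1}=\phi+O(r^3)$, and then $m=3$ gives $l=\lambda$.
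\end{proof}

\section{Volume renormalization and $E_2$}

\subsection{Residues}

We say that a function or vector field \emph{has a pole} along $\Sigma$ if its product with some power of $r$ is smooth up to $\Sigma$. For such a function $f$, put
\[
\Res f:=\int_\Sigma\big(\text{coefficient of $r^{-1}$ in }fj\big)\,dA .
\]
This is the coefficient of $\log\frac1\epsilon$ in the integral of $f\,d\mu$ over the part $\{r>\epsilon\}$ of the collar. It vanishes if $f$ is bounded.

\begin{lemma}\label{res}
Let $f$ and the vector field $Z$ have poles along $\Sigma$.
\begin{enumerate}
\item[(i)] The coefficient of $\log\frac1\epsilon$ is unchanged if $r$ is replaced by any smooth defining function $\rho$.
\item[(ii)] $\Res(\Div Z)=0$.
\item[(iii)] Let $\Sigma_t$ be a variation of $\Sigma$ with distance functions $r_t$, and suppose that $r_t^nf_t$ is smooth in all variables for some $n$. Then
\[
\frac d{dt}\Big|_{t=0}\Res_{\Sigma_t}f_t=\Res\dot f,\qquad \dot f:=\partial_tf_t|_{t=0}.
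\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\{\rho>\epsilon\}=\{r>\epsilon\kappa(x,\epsilon)\}$, with $x\in\Sigma$ and $\kappa$ smooth and positive. For every $k$, including $k=1$, the integral $\int_\epsilon^{\epsilon\kappa}r^{-k}dr$ is $\epsilon^{1-k}$ times a smooth function of $(x,\epsilon)$. Hence no $\log\epsilon$ appears.

(ii) By Stokes' theorem, the integral is a constant plus the flux through $\Sigma^\epsilon$. The flux is a power of $\epsilon$ times a smooth function of $\epsilon$.

(iii) The collar coordinates provide diffeomorphisms $\Phi_t$ with $\Phi_0=\mathrm{id}$ and $r_t\circ\Phi_t=r$. Let $Z_0$ be their initial velocity. Then $\Res_{\Sigma_t}f_t$ is the integral over $\Sigma$ of one Laurent coefficient of $\Phi_t^*(f_t\,d\mu)$, and this coefficient is smooth in $t$. Its derivative at $t=0$ is therefore $\Res\big(\dot f+\Div(f_0Z_0)\big)$. Now apply (ii).
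\end{proof}

By (\ref{obs}), $u^{-4}-\phi^4=O(\log r)$ is integrable near $\Sigma$. So the expansion (\ref{vol}) holds for every $\rho$, with
\[
L=\Res\phi^4 .
\]
If $\hat\theta=U^2\theta$, then $Uu$ is a formal solution for $\hat\theta$ and gives the same $\tilde\theta$. Hence $L$ is a CR invariant.

\subsection{Replacing the volume by the action}

Define
\[
\Lag(\psi):=|\nabla_b\psi|^2+\tfrac12W\psi^2+\psi^4 .
\]
The next proposition is the key step.

\begin{proposition}\label{action}
If $\psi$ has a pole along $\Sigma$ and $\psi-\phi=O(r)$, then
\[
L=-\Res\Lag(\psi).
\]
\end{proposition}

\begin{proof}
Put $\eta:=\psi-\phi$. We have the identity
\begin{equation*}
\begin{split}
\Lag(\psi)+\phi^4={}&\Div\big((2\psi-\phi)\nabla_b\phi\big)-(2\psi-\phi)\Y(\phi)\\
&+|\nabla_b\eta|^2+\big(\tfrac12W+\psi^2+2\psi\phi+3\phi^2\big)\eta^2 .
\end{split}
\end{equation*}
To check it, expand the divergence and use $(\psi^2+2\psi\phi+3\phi^2)\eta^2=\psi^4-4\psi\phi^3+3\phi^4$. Now $\phi$ and $\psi$ are $O(r^{-1})$, while $\eta$ and $\Y(\phi)$ are smooth and $O(r)$. So every term on the right except the divergence is bounded, and Lemma \ref{res}(ii) finishes the proof.
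\end{proof}

\subsection{Comparison of $L$ with $E_2$}

\begin{proof}[Proof of (\ref{LE})]
Apply Proposition \ref{action} to $\psi=r^{-1}+b$, where $b:=\phi_0=\frac16H|_\Sigma$. Since $|\nabla_b\psi|^2=r^{-4}+e_1(b)^2$,
\[
\Lag(\psi)=2r^{-4}+4br^{-3}+\big(6b^2+\tfrac12W\big)r^{-2}+\big(4b^3+Wb\big)r^{-1}+O(1),
\]
where $W$ still depends on $r$. Multiply by $j$ and use $j'=-H$ at $r=0$. The coefficient of $r^{-1}$ is
\[
\tfrac13\big(j'''+Hj''\big)+\tfrac12W'-\tfrac13WH-\tfrac4{27}H^3\qquad\text{at }r=0 .
\]
By (\ref{jac}) and (\ref{par}), at $r=0$,
\[
j'''+Hj''=Q'-4(\D\alpha)'=8\alpha a_1+2a_2'-2W'-4(\D\alpha)' .
\]
By (\ref{parts}), $\int_{\Sigma^r}\D\alpha\,dA=0$ for all $r$. Differentiating in $r$ gives $\int_\Sigma(\D\alpha)'\,dA=\int_\Sigma H\,\D\alpha\,dA$. Therefore
\[
L=\int_\Sigma\Big\{\tfrac43H\,\D\alpha+\tfrac13WH+\tfrac4{27}H^3+\tfrac16e_2(W)-\tfrac23e_2(a_2)-\tfrac83\alpha a_1\Big\}\,dA .
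\]
Since $\omega(e_2)=2\alpha$, this is twice the integral of (\ref{red}).
\end{proof}

\subsection{The obstruction and critical surfaces of $E_2$}

\begin{proof}[Proof of Theorem \ref{main2}]
Formula (\ref{EL}) is Proposition \ref{ELprop}, so only (\ref{var}) remains.

Suppose first that $\Sigma$ is closed and nonsingular. Let $\phi_t$ be the function of Lemma \ref{exp} for $\Sigma_t$. Then $\phi_t-r_t^{-1}$ is smooth in all variables. Since $r_t$ vanishes on $\Sigma_t$, we have $\dot r=-X(r)=-h$ on $\Sigma$, and so
\[
\dot\phi=hr^{-2}+O(r^{-1}).
\]
Proposition \ref{action} gives $L(\Sigma_t)=-\Res_{\Sigma_t}\Lag(\phi_t)$, and
\[
\partial_t\Lag(\phi_t)|_{t=0}=2\Div(\dot\phi\,\nabla_b\phi)-2\dot\phi\,\Y(\phi).
\]
By Lemma \ref{res} and (\ref{obs}),
\[
\frac d{dt}\Big|_{t=0}L(\Sigma_t)=2\Res\big(\dot\phi\,\Y(\phi)\big)=10\int_\Sigma h\,l\,dA .
\]
Together with (\ref{LE}), this proves (\ref{var}) in the closed case.

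The general case reduces to this one. The quantities $v^{(3)}$, $dA_2$ and $l$ depend only on finite jets of the data. Hence the three members of (\ref{var}) are integrals of local expressions that are linear in $X$. By a partition of unity, we may assume that $X$ is supported in a small neighborhood of a nonsingular point $p$. It then suffices to show that the data near $p$ also occur along some closed nonsingular surface.

Choose coordinates $(x,y,s)$ centered at $p$ with $\Sigma=\{y=0\}$, $\partial_y\in\xi$, and $\partial_x\in\xi$ along $\Sigma$. Then $\xi=\ker(ds-k\,dx)$, where $k=0$ on $\Sigma$ and $k_y\neq0$ by the contact condition. Taking $k$ as a new coordinate $y$, we get $\theta=\lambda(ds-y\,dx)$ with $\lambda\neq0$. The form $ds-y\,dx$ is a contact form on $\{(x,y,s)\in\mathbb R/\mathbb Z\times\mathbb R\times\mathbb R/\mathbb Z\}$, and the torus $\{y=0\}$ is nonsingular for it. Using a cutoff near $p$, extend $\lambda$ to a nowhere zero function on this manifold and the Levi metric to a metric on its contact bundle. Let $J$ be rotation by a right angle in the orientation given by $d\theta$. This pseudohermitian structure agrees with the given one near $p$.
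\end{proof}

\subsection{The remaining coefficients}

The proof of Theorem \ref{main1} is completed by the following computation, on which nothing above depends.

\begin{proof}[Proof of (\ref{ck})]
The case $m=1$ of (\ref{ind}) gives $6\phi_1=H'-\frac12W-\frac16H^2$. Hence, by (\ref{par}) and (\ref{jac}), with all coefficients taken on $\Sigma$,
\[
r^4\phi^4j=1-\tfrac13Hr+\big(\tfrac1{18}H^2-\tfrac13a_2-\tfrac23\alpha^2+\tfrac23\D\alpha\big)r^2+O(r^3).
\]
Write the velocity of a $\nabla$-geodesic leaving $\Sigma$ in the direction $e_2$ as $\dot\gamma=\cos\beta\,e_2+\sin\beta\,e_1$. The geodesic equation is $d\beta/d\rho=\omega(\dot\gamma)$, so $\beta=2\alpha\rho+O(\rho^2)$. Since $dr/d\rho=\cos\beta$, we get $r=\rho-\frac23\alpha^2\rho^3+O(\rho^4)$. Passing from $\{r>\epsilon\}$ to $\{\rho>\epsilon\}$ therefore adds $\frac23\epsilon^{-1}\int_\Sigma\alpha^2dA+O(1)$ to the volume. As $\int_\Sigma\D\alpha\,dA=0$, (\ref{ck}) follows.
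\end{proof}

The integrand of $c_2$ in \cite{CYZ} differs from ours by $\frac53\D\alpha$, whose integral is zero.

As a check, take the unit cylinder in the Heisenberg group, the closing example of \cite{CYZ}. There $\alpha=W=0$ and $H=(1-r)^{-1}$, and Lemma \ref{exp} gives
\[
\phi=r^{-1}+\tfrac16+\tfrac5{36}r+\tfrac{31}{216}r^2,\qquad \Y(\phi)=\tfrac4{27}r+O(r^2).
\]
So $5l=\frac4{27}$, which is also the value of $\mathcal E_2$ given by (\ref{EL}).

\section{Appendix}

We state here the standard formulas used above; see \cite{We}, \cite{Lee} and the appendix of \cite{CHMY}. Let $e_1$, $e_2=Je_1$ be orthonormal for the Levi metric $\frac12d\theta(\cdot,J\cdot)$. Put $Z_1=\frac12(e_1-ie_2)$ and $\theta^1=e^1+ie^2$. The Tanaka-Webster connection is given by $\nabla e_1=\omega\otimes e_2$ and $\nabla e_2=-\omega\otimes e_1$, that is, $\omega_1^1=i\omega$. Its structure equations are
\begin{equation}\label{str}
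\begin{aligned}
d\theta&=2e^1\wedge e^2,\\
de^1&=-e^2\wedge\omega+\theta\wedge(a_1e^1-a_2e^2),\\
de^2&=e^1\wedge\omega-\theta\wedge(a_2e^1+a_1e^2),\\
d\omega&=-2We^1\wedge e^2+2\im(A_{11,\bar1}\theta^1)\wedge\theta .
\end{aligned}
\end{equation}
They hold on the unit circle bundle of $\xi$, and so can be pulled back along any map equipped with a unit section $e_1$.

By definition, $W^{,1}=Z_{\bar1}W$, $A^{11}=a_1-ia_2$ and $(A^{11})_{,1}=Z_1A^{11}+2i\omega(Z_1)A^{11}$. Thus, with $H=\omega(e_1)$,
\begin{equation}\label{real}
\begin{split}
\im\big[\tfrac16W^{,1}+\tfrac{2i}3(A^{11})_{,1}\big]={}&\tfrac1{12}e_2(W)+\tfrac13\big[e_1(a_1)-e_2(a_2)\big]\\
&+\tfrac23\big[a_2H+a_1\omega(e_2)\big].
\end{split}
\end{equation}

Finally, $\nabla_bf=e_1(f)e_1+e_2(f)e_2$ and $\Delta_b=\Div\nabla_b$, the divergence being taken with respect to $d\mu$. In this normalization the Webster curvature of $\tilde\theta=\phi^2\theta$ is (see \cite{JL})
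\begin{equation}\label{conf}
\tilde W=\phi^{-3}(-2\Delta_b\phi+W\phi).
\end{equation}

\begin{thebibliography}{99}

\bibitem{ACF} L. Andersson, P. Chru\'sciel and H. Friedrich, \emph{On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations}, Comm. Math. Phys. 149 (1992), 587--612.

\bibitem{BB} D. Barilari and T. Bossio, \emph{Steiner and tube formulae in 3D contact sub-Riemannian geometry}, arXiv:2302.01256.

\bibitem{Ch} J.-H. Cheng, \emph{Some applications of Cartan's theory on three-dimensional Cauchy-Riemann geometry}, Math. Z. 218 (1995), 527--548.

\bibitem{CHMY} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 4 (2005), 129--177.

\bibitem{CHMY2} J.-H. Cheng, J.-F. Hwang, A. Malchiodi and P. Yang, \emph{A Codazzi-like equation and the singular set for $C^1$ smooth surfaces in the Heisenberg group}, J. Reine Angew. Math. 671 (2012), 131--198.

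\bibitem{CYZ} J.-H. Cheng, P. Yang and Y. Zhang, \emph{Invariant surface area functionals and singular Yamabe problem in 3-dimensional CR geometry}, Adv. Math. 335 (2018), 405--465; arXiv:1711.04120.

\bibitem{GW} A. R. Gover and A. Waldron, \emph{Renormalized volume}, Comm. Math. Phys. 354 (2017), 1205--1244; arXiv:1603.07367.

\bibitem{Gr} C. R. Graham, \emph{Volume renormalization for singular Yamabe metrics}, Proc. Amer. Math. Soc. 145 (2017), 1781--1792; arXiv:1606.00069.

\bibitem{GH} C. R. Graham and K. Hirachi, \emph{The ambient obstruction tensor and $Q$-curvature}, in: AdS/CFT correspondence: Einstein metrics and their conformal boundaries, Eur. Math. Soc., 2005, 59--71.

\bibitem{Ho} P. T. Ho, \emph{On the invariant surface area functionals in 3-dimensional CR geometry}, arXiv:2510.02632.

\bibitem{JL} D. Jerison and J. M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. 25 (1987), 167--197.

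\bibitem{Lee} J. M. Lee, \emph{The Fefferman metric and pseudohermitian invariants}, Trans. Amer. Math. Soc. 296 (1986), 411--429.

\bibitem{Ri} M. Ritor\'e, \emph{Tubular neighborhoods in the sub-Riemannian Heisenberg groups}, arXiv:1703.01592.

\bibitem{We} S. M. Webster, \emph{Pseudo-Hermitian structures on a real hypersurface}, J. Differential Geom. 13 (1978), 25--41.

\end{thebibliography}

\end{document}
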